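\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the Galvin--Tetali slow mixing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galvin and Tetali proved that Glauber dynamics for the hard-core model on a
regular bipartite graph mixes slowly once the activity is large in terms of the
degree and the vertex expansion. We give an elementary, self-contained proof of
about two pages. A greedy procedure covers all independent sets by few sets, each
containing exactly half of the vertices. Such a set is either lopsided or contains
a large matching, and in both cases its balanced independent subsets have small
weight. The proof removes two hypotheses of the theorem, improves its conclusion,
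and gives explicit constants for every degree $d\ge2$.
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a finite simple $d$-regular bipartite graph with $d\ge2$
and classes $X,Y$. Put $M=|X|=|Y|$ and $N=2M$, and note that $M\ge d$. We write
$\log$ for $\log_2$ and $\ln$ for the natural logarithm.

For $A\subseteq X$ or $A\subseteq Y$, let $\Gamma(A)$ be the neighbourhood of $A$
and let $[A]=\{v:\Gamma(v)\subseteq\Gamma(A)\}$. Call $A$ \emph{small} if
$|[A]|\le M/2$. Let $\delta\in(0,1]$ satisfy
\begin{equation}\label{eq:delta}
 |\Gamma(A)|-|[A]|\ \ge\ \delta\,|\Gamma(A)|\qquad\text{for every small }A.
\end{equation}
The best constant in \eqref{eq:delta} is the \emph{bipartite expansion constant}
of $G$.

Fix $\lambda>0$. The \emph{weight} of an independent set $I$ is $\lambda^{|I|}$,
and the hard-core measure $\pi$ picks $I$ with probability proportional to its
weight. A step of the \emph{Glauber dynamics} chooses a uniformly random vertex
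$v$, proposes $I\cup\{v\}$ with probability $\lambda/(1+\lambda)$ and
$I\setminus\{v\}$ otherwise, and accepts the proposal if it is independent. The
stationary distribution is $\pi$. As in \cite{GT}, the \emph{mixing time} $\tau$ is
the least $t_0$ such that, from every initial state and at every time $t>t_0$, the
law of the chain is within $1/e$ of $\pi$ in total variation. Set
\[
 \alpha=\frac{\log(1+\lambda)}
 {44\,(1+\log(1+\lambda))\,\log\bigl(2+\frac1{\log(1+\lambda)}\bigr)},
 \qquad
 \beta=\frac{\log^2(1+\lambda)}{\log(1+\lambda)+\log(d^5/\delta)} .
\]

\begin{theorem}[Galvin and Tetali {\cite[Theorem 1.1]{GT}}]\label{thm:GT}
There is a constant $c>0$ with the following property. Suppose that $d$ is
sufficiently large, that $N\ge d^2$, that $G$ has bipartite expansion constant
$\delta$, and that
\begin{equation}\label{eq:GT}
 \beta\ \ge\ c\max\left\{\frac{\log(d^5/\delta)}{\sqrt d},\
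 \frac{\log^2d}{\delta d}\right\}.
\end{equation}
Then $\tau\ge2^{\Omega(N\alpha\beta\delta)}$.
\end{theorem}

\subsection*{Previous work}

Call an independent set $I$ \emph{balanced} if $|I\cap X|=|I\cap Y|$. Slow mixing
follows once the balanced sets are shown to have small total weight. Dyer, Frieze
and Jerrum \cite{DFJ} used this bottleneck for random regular bipartite graphs.

Galvin and Tetali bound this weight by Sapozhenko's approximation method. They
group the sets $A=I\cap X$ according to $|[A]|$ and $|\Gamma(A)|$, obtain a first
approximation to $A$ from the Lov\'asz--Stein covering theorem, refine it by a
three-stage algorithm, and then reconstruct $A$, tuning two parameters to balance
the costs.

Jenssen, Malekshahian and Park \cite{JMP} sharpened this method, under a further
local expansion hypothesis, by iterating the refinement stage. They point out that
this improves the range of $\lambda$ in \cite{GT}, on the hypercube to
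$\lambda=\widetilde\Omega(d^{-1/2})$. Hadas and Peled \cite{HP} used entropy,
coarse graining and sparse exposure to prove long-range order in terms of different
parameters, namely edge expansion and a local expansion property. On the hypercube
they reach $\lambda\ge C(\log d)/d$. Both arguments are considerably longer than the
one below, and on the hypercube both reach smaller activities than we do. The
simplest earlier proof of Theorem~\ref{thm:GT} that we know is the original one.

\subsection*{What is new}

We give a much shorter proof, which quotes no results from the literature and yields
a stronger statement. Let
\[
 \kappa=\ln\frac{(1+\lambda)^2}{1+2\lambda}.
\]
This is of order $\lambda^2$ for $\lambda\le1$ and of order $\ln(1+\lambda)$ for
$\lambda\ge1$.

\begin{theorem}\label{thm:main}
For every $d\ge2$, every $\lambda>0$ and every $\delta\in(0,1]$ satisfying
\eqref{eq:delta},
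\[
 \tau+2\ \ge\ \frac18\exp\left\{M\left(\frac{\kappa\delta}{12}
 -\frac{(1+\ln d)^2}{d}\right)\right\}.
\]
\end{theorem}

\begin{corollary}\label{cor:GT}
If $\beta\ge240\,\dfrac{\log^2d}{\delta d}$, then $\tau\ge2^{N\beta\delta/48}$.
\end{corollary}

Since $\alpha<1$, Corollary~\ref{cor:GT} implies Theorem~\ref{thm:GT} with $c=240$.
It also shows that the hypothesis $N\ge d^2$, the first term of the maximum in
\eqref{eq:GT}, and the factor $\alpha$ are all unnecessary.
Theorem~\ref{thm:main} gives a little more. For example:
\begin{itemize}
\item For $\lambda=1$ it gives $\tau\ge2^{\Omega(N\delta)}$ when
$\delta\ge C(\log^2d)/d$. The bound in \cite{GT} is
$2^{\Omega(N\delta/\log d)}$ when $\delta\ge C(\log^3d)/d$.
\item For fixed $\delta$ it gives slow mixing for
$\lambda\ge C_\delta\, d^{-1/2}\log d$, whereas \eqref{eq:GT} requires
$\lambda=\Omega(d^{-1/4}\log d)$.
\end{itemize}

The simplification comes from not approximating $[A]$ or $\Gamma(A)$ at all. We only
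place $I$ inside a \emph{container} with $M$ vertices, a step that uses no expansion.
The size of the container gives no saving by itself, since $X$ also has $M$ vertices.
But the balanced independent subsets of \emph{any} set of $M$ vertices have small
weight (Lemma~\ref{lem:weight}), and so nothing else about the container needs to be
known.

This reduction is our contribution; the tools have earlier sources. The procedure in
Lemma~\ref{lem:containers} is a variant of the Kleitman--Winston algorithm \cite{KW}.
Containers of size about $N/2$ in regular graphs are due to Sapozhenko \cite{S01}.
The observation that the excess over $N/2$ decays geometrically, so that
$\exp(O(N\log^2d/d))$ containers suffice, is due to Kahn and Park
\cite[Sections 3--4]{KP}, who used it to count maximal independent sets in the
hypercube. The idea of saving inside a container because its independence number is
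small appears in \cite{S07,G09}. The bottleneck argument in Section~\ref{sec:mix} is
standard; see \cite{DFJ}.

\section{The weight of the balanced sets}

\begin{lemma}\label{lem:containers}
There is a family of at most $\exp\{M(1+\ln d)^2/d\}$ subsets of $V$, each of size
$M$, such that every independent set is contained in one of them.
\end{lemma}

\begin{proof}
Fix an ordering of $X$. Given an independent set $I$, start with $W=V$ and repeat the
following step as long as the excess $s=|W|-M$ is positive.
\begin{quote}
Among the vertices of $W\cap X$ with the most neighbours in $W$, let $v$ be the
first. If $v\notin I$, write $0$ and delete $v$ from $W$. If $v\in I$, write $1$ and
delete the neighbours of $v$ from $W$.
\end{quote}
Clearly $I\subseteq W$ at all times.

Of the $dM$ edges of $G$, at most $d|V\setminus W|=d(M-s)$ meet $V\setminus W$. So
$W$ spans at least $ds$ edges, and $v$ has at least $ds/M>0$ neighbours in $W$. Thus
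every step lowers $s$ by at least one, and a step that writes $1$ lowers it to at
most $(1-d/M)s$.

Initially $s=M$, so there are at most $M$ steps. Once $\lceil(M/d)\ln d\rceil$ ones
have been written we have $s\le M/d$, and at most $M/d$ steps remain. As $M/d\ge1$,
the number of ones is at most $k=(M/d)(2+\ln d)$.

Pad the written word with zeros to length $M$. The padded word determines the final
set $W$, because the procedure can be replayed from it without knowing $I$. Hence the
number of final sets is at most
\[
 \sum_{j\le k}\binom Mj\ \le\ \sum_{j=0}^M\binom Mj d^{\,k-j}
 \ =\ d^{\,k}\Bigl(1+\frac1d\Bigr)^M\ \le\ \exp\Bigl\{\frac Md(1+\ln d)^2\Bigr\}.
\]
Each final set has at most $M$ vertices. Enlarge it arbitrarily to exactly $M$.
\end{proof}

For $W\subseteq V$ let $m(W)=\min\{|W\cap X|,|W\cap Y|\}$. We use expansion only
through the next lemma.

\begin{lemma}\label{lem:exp}
Every independent set $J$ satisfies $|J|+\delta\,m(J)\le M$.
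\end{lemma}

\begin{proof}
The left side increases with $J$, so we may assume that $J$ is a maximal independent
set. By symmetry, assume that $A=J\cap X$ has size $m(J)$. Since $J\cap Y$ avoids
$\Gamma(A)$,
\[
 |J|\ \le\ M-\bigl(|\Gamma(A)|-|A|\bigr).
\]
Regularity gives $|\Gamma(A)|\ge|A|$, so $|A|\le|J|/2\le M/2$. A vertex of $[A]$ lies
in $X$ and has no neighbour in $J$, so $[A]=A$ by maximality. Thus $A$ is small, and
\eqref{eq:delta} gives $|\Gamma(A)|-|A|\ge\delta|\Gamma(A)|\ge\delta\,m(J)$.
\end{proof}

\begin{lemma}\label{lem:weight}
If $W\subseteq V$ and $|W|=M$, then the balanced independent subsets of $W$ have
total weight at most $(1+\lambda)^Me^{-\kappa\delta M/12}$.
\end{lemma}

\begin{proof}
Write $m=m(W)$.

\emph{Case 1: $m\ge M/4$.} Take a maximal matching in $G[W]$, with $r$ edges say. The
unmatched vertices of $W$ form an independent set $J$ with $|J|=M-2r$ and
$m(J)=m-r$. Lemma~\ref{lem:exp} gives $\delta(m-r)\le2r$, so
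$r\ge\delta m/3\ge\delta M/12$. An independent set contains at most one end of each
matching edge. So all the independent subsets of $W$ together have weight at most
\[
 (1+2\lambda)^r(1+\lambda)^{M-2r}\ =\ (1+\lambda)^Me^{-\kappa r}
 \ \le\ (1+\lambda)^Me^{-\kappa\delta M/12}.
\]

\emph{Case 2: $m<M/4$.} Replace the activity $\lambda$ by $a=\lambda(2+\lambda)$ on
the smaller side of $W$ and by $b=\lambda/(2+\lambda)$ on the larger side. Since
$ab=\lambda^2$, balanced sets keep their weight. We have $1+a=(1+\lambda)^2$, and
$1+b=2(1+\lambda)/(2+\lambda)\le\sqrt{1+\lambda}$ because
$2+\lambda\ge2\sqrt{1+\lambda}$. Summing the new weights over all subsets of $W$
therefore bounds the weight of the balanced ones by
\[
 (1+a)^m(1+b)^{M-m}\ \le\ (1+\lambda)^{(M+3m)/2}\ \le\ (1+\lambda)^{M-M/8}.
\]
This suffices, since $\kappa\le\ln(1+\lambda)$ and $\delta\le1$.
\end{proof}

\section{The mixing time}\label{sec:mix}

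\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:containers} and~\ref{lem:weight}, the balanced independent sets of
$G$ have total weight at most $\varepsilon(1+\lambda)^M$, where
\[
 \varepsilon=\exp\left\{M\left(\frac{(1+\ln d)^2}{d}
 -\frac{\kappa\delta}{12}\right)\right\}.
\]
Let $D(I)=|I\cap X|-|I\cap Y|$. Exchanging $X$ and $Y$ if necessary, assume that
$\pi(D>0)\le1/2$. Start the chain $(I_t)$ from $\pi$ conditioned on $I\subseteq X$.
Then
\[
 \Pr(I_t=I)\ \le\ \frac{\lambda^{|I|}}{(1+\lambda)^M}
 \qquad\text{for every independent set } I
\]
holds at $t=0$. The right side is a constant multiple of the stationary distribution,
so by induction the inequality holds for all $t$. In particular,
$\Pr(D(I_t)=0)\le\varepsilon$ for all $t$.

Now $D(I_0)\ge0$, and $D$ changes by at most one in each step. So $D(I_t)\le0$
implies that $D(I_j)=0$ for some $j\in\{0,\dots,t\}$. Take $t=\tau+1$. By a union
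bound and the definition of $\tau$ (averaged over the initial state),
\[
 1-(\tau+2)\varepsilon\ \le\ \Pr\bigl(D(I_{\tau+1})>0\bigr)
 \ \le\ \frac12+\frac1e\ <\ \frac78 .
\]
Hence $\tau+2\ge1/(8\varepsilon)$.
\end{proof}

It remains to translate the bound into the notation of \cite{GT}.

\begin{proof}[Proof of Corollary~\ref{cor:GT}]
Let $L=\ln(1+\lambda)$. Using $\ln y\le y-1$ in the first inequality and
$\ln(d^5/\delta)>2$ in the last,
\[
 \kappa\ =\ L-\ln(2-e^{-L})\ \ge\ L-1+e^{-L}\ \ge\ \frac{L^2}{L+2}
 \ \ge\ \frac{L^2}{L+\ln(d^5/\delta)}\ =\ \beta\ln2 .
\]
The middle inequality is equivalent to $(L+2)e^{-L}+L-2\ge0$. This holds because the
left side vanishes at $L=0$ and has derivative $1-(1+L)e^{-L}\ge0$. Also, since
$\log d\ge1$,
\[
 (1+\ln d)^2\ \le\ (1+\ln2)^2\log^2d\ \le\ (5\ln2)\log^2d .
\]
Put $x=M\beta\delta/48$. The hypothesis gives $x\ge5M(\log^2d)/d\ge5$. Thus
$M\kappa\delta/12\ge4x\ln2$ and $M(1+\ln d)^2/d\le x\ln2$, and
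Theorem~\ref{thm:main} yields
\[
 \tau\ \ge\ 2^{3x-3}-2\ \ge\ 2^{2x}\ =\ 2^{N\beta\delta/48}.\qedhere
\]
\end{proof}

\end{document}
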